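\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\proof}[1][Proof.]{\par\noindent{\bf #1} }
\newcommand{\qed}{\hfill$\triangle$\par\medskip}

\title{Optimal Semiclassical Estimates for the Number of Eigenvalues
of Systems Without Microhyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract:} We study the remainder in the semiclassical Weyl
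formula for self-adjoint systems in $L^2(\R^d;\C^n)$ with symbols of class
$C^{2+r_0}$. Nothing is assumed about the critical points or the crossings of
the eigenvalues of the symbol. We prove that the sharp estimate $O(h^{1-d})$
always holds in $L^1$ with respect to the energy. At an individual energy
where the Weyl term is Lipschitz, the remainder is $O(h^{2/3-d})$ up to a
power of $|\log h|$. Polynomial $3\times3$ systems show that the exponent $2/3$
is optimal.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 35P20, 81Q20

\smallskip
\noindent{\bf Keywords:} Weyl formula, matrix symbols, critical energy,
eigenvalue crossings\par}

\section{Introduction}

Let $A_h$, $0<h\le h_0$, be self-adjoint semiclassical operators in
$L^2(\R^d;\C^n)$ with a Hermitian principal symbol $a(v)$, $v=(x,\xi)$, and let
$\lambda_1(v)\le\dots\le\lambda_n(v)$ be the eigenvalues of $a(v)$. Fix
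\[ E_0<\liminf_{|v|\to\infty}\lambda_1(v). \tag{1.1} \]
For $E\le E_0$ let $\cN(A_h,E)$ be the number of eigenvalues of $A_h$ in
$]-\infty;E[$. Our subject is the normalized remainder in the Weyl formula,
\[ R_h(E)=(2\pi h)^d\cN(A_h,E)-c_E,\qquad
   c_E=\sum_{j=1}^n\vol\{v:\lambda_j(v)<E\}. \tag{1.2} \]
The estimate $R_h(E)=O(h)$ is called sharp; the harmonic oscillator shows that
no better one holds in general. The degeneracy of the level $E$ is measured by
\[ \nu_E(s)=\vol\{v:\Delta_a(v,E)\le s\},\qquad
   \Delta_a(v,E)=\min_j|\lambda_j(v)-E|. \tag{1.3} \]
Earlier results are of three kinds.

\smallskip
-- Microhyperbolic levels. V. Ivrii \cite{Iv} proved the sharp estimate when,
at each $v$, some directional derivative of $a$ is positive definite on
$\ker(a(v)-E)$. See \cite{DS,ADF} for a stationary approach and \cite{BI} for
irregular coefficients. For $n=1$ the condition says that $E$ is not a
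critical value. For systems it also excludes, for instance, the vertex of a
symmetric conical crossing.

\smallskip
-- Critical levels of scalar operators. These have been treated by oscillatory
integrals \cite{BPU} and by rescaling \cite{Iv,Mi}. The starting point of the
present work is the paper of L. Zielinski \cite{Zi}. For scalar elliptic
operators with $C^{2+r_0}$ coefficients, $d\ge2$ and a Hessian of rank at least
two on the critical set, he proved
\[ |R_h(E)|\le C_\e\Bigl(h+\sup_{|E'-E|\le h^{1-\e}}\nu_{E'}(h)\Bigr).
   \tag{1.4} \]
Thus the sharp estimate holds, in spite of critical points, as soon as the
Weyl term is Lipschitz near $E$.

\smallskip
-- Approximate spectral projectors \cite{TS,Ho1,Le}. This method needs no
geometric hypothesis and gives remainders governed by $\nu_E(h^\mu)$, with
$\mu<2/3$ for scalar operators and $\mu<1/2$ for systems. For a general system
with a Lipschitz Weyl term, the exponent $1/2$ is the best one we know of.

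\smallskip
We determine here what is true for a general system. Let $0<r_0<1$ and let
$\Lambda\ge1$ be a continuous function on $\R^{2d}$ with
$\Lambda(v)\le C\Lambda(v')(1+|v-v'|)^C$. We assume
\[ \begin{gathered}
 |\p^\alpha a(v)|\le C\Lambda(v)\quad(|\alpha|\le2),\\
 |\p^\alpha a(v)-\p^\alpha a(v')|\le C\Lambda(v)|v-v'|^{r_0}
 \quad(|\alpha|=2,\ |v-v'|\le1),
 \end{gathered}\tag{1.5} \]
\[ a(v)+K\ge c\Lambda(v)\quad\hbox{for some constants }K,c>0. \tag{1.6} \]
Let $T_h(b)$ be the anti-Wick quantization of $b$, that is, the $h$-Weyl
quantization of $b*(\pi h)^{-d}e^{-|v|^2/h}$. Then $T_h(a)$ and $T_h(\Lambda)$
are closed quadratic forms with the same domain. We assume that $A_h$ is
defined by a real quadratic form on this domain such that
\[ |A_h[u]-T_h(a)[u]|\le Ch\,T_h(\Lambda)[u]. \tag{1.7} \]
As checked in Section 8, this covers the Weyl quantization of smooth symbols
with all derivatives $O(\Lambda)$. With $\Lambda=(1+|\xi|^2)^{m_0}$ it also
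covers the matrix version of the operators of \cite{Zi}, namely the elliptic
systems
\[ A_h=\sum_{|\alpha|,|\beta|\le m_0}(hD)^\beta a_{\alpha\beta}(x)(hD)^\alpha,
 \qquad a(x,\xi)=\sum_{\alpha,\beta} a_{\alpha\beta}(x)\xi^{\alpha+\beta},
 \tag{1.8} \]
where $a_{\alpha\beta}=a_{\beta\alpha}^*$ are $n\times n$ matrices with
entries in $C_b^{2+r_0}(\R^d)$.

\begin{thm} Assume $(1.1)$ and $(1.5)$--$(1.7)$, with arbitrary $d,n\ge1$. If
$h_0$ is small enough, then the spectrum of $A_h$ in $]-\infty;E_0]$ is
discrete and
\[ \int_{-\infty}^{E_0}|R_h(E)|\,dE\le Ch. \tag{1.9} \]
\end{thm}

Equivalently, for all Lipschitz functions $f$ vanishing on $[E_0;\infty[$,
which may depend on $h$,
\[ \Bigl|\tr f(A_h)-(2\pi h)^{-d}\int\tr f(a(v))\,dv\Bigr|
   \le Ch^{1-d}\|f'\|_\infty. \]
At an individual energy, the width $h$ in (1.4) has to be replaced by a width
which depends on the point of the phase space.

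\begin{thm} Make the assumptions of Theorem $1.1$.

\smallskip
a) There are a fixed ball $\Gamma\subset\R^{2d}$ and functions $\delta_h>0$ on
$\Gamma$ such that, for all $E\le E_0$ and $1\le p<2$,
\[ |R_h(E)|\le C\int_\Gamma\frac{\delta_h(v)\,dv}{\delta_h(v)+\Delta_a(v,E)},
 \qquad \int_\Gamma\delta_h^p\,dv\le\frac{Ch^p}{(2-p)^{3(n-1)}}. \tag{1.10} \]

b) Let $E\le E_0$ and $\nu_E(s)=O(s^\kappa)$ as $s\to0$. If $\kappa>2$, then
$R_h(E)=O(h)$. If $0<\kappa\le2$, then
\[ R_h(E)=O\bigl(h^{2\kappa/(2+\kappa)}|\log h|^{3n/2}\bigr). \tag{1.11} \]
In particular $R_h(E)=O(h^{2/3}|\log h|^{3n/2})$ if the Weyl term is Lipschitz
near $E$.
\end{thm}

\begin{thm} Let $d\ge2$, $n\ge3$, $\e>0$ and $\kappa=1/j$ with an integer
$j\ge1$. There is a polynomial symbol $a$ satisfying $(1.5)$, $(1.6)$,
$\lambda_1(v)\to\infty$ and $\nu_0(s)=O(s^\kappa)$, such that every family
$A_h$ satisfying $(1.7)$ has
\[ R_h(0)\ge h^{2\kappa/(2+\kappa)+\e}\quad\hbox{for all small }h. \]
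For $\kappa=1$ the Weyl term of this symbol is Lipschitz near $0$.
\end{thm}

So (1.4) is false for systems, and $2/3$ is the optimal exponent under a
Lipschitz condition on the Weyl term.

\smallskip
{\it Remark.} We do not know whether a logarithm is needed in (1.11), and we
make no claim of optimality of (1.11) for $n=2$ or $d=1$. For $n=1$ the proof
gives (1.10) with $\delta_h=h$.

\smallskip
{\it Plan of the proof.} In Section 2 we state a microlocal estimate which is
invariant under all linear changes of scale in the phase space. It is proved by
induction on $n$. In Section 5 the phase space is covered by ellipsoids of three
types: those of minimal quantum size, those on which $a$ is microhyperbolic,
and those on which $a$ splits into smaller blocks. Section 3 allows us to
replace $a$ by a model on each ellipsoid, and Section 4 treats the
microhyperbolic model. The main point is that the energy resolution lost on an
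ellipsoid is $h$ times a function built from the traceless part of $a$, and that
this function lies in $L^p$ for all $p<2$. The induction is completed in Section
6 and the example is given in Section 7.

The use of a stopping scale together with an induction is modelled on
Fefferman and Phong \cite{FP} and on Ivrii's rescaling \cite{Iv}. Our
ellipsoids are a matrix version of those used by H\"ormander \cite{Ho1}.

\section{Microlocal problem}

{\bf 2.1 Quantization adapted to an ellipsoid}

\smallskip
Until Section 6.2 the Planck constant equals one and $b^w=b^w(x,D)$ is the
Weyl quantization. Matrices carry the Hilbert--Schmidt norm $|\cdot|$.

A {\it frame} is a positive definite quadratic form $g$ on $\R^{2d}$. In
suitable linear symplectic coordinates $g=\sum h_j(y_j^2+\eta_j^2)$, see
\cite[Section 21.5]{Ho2}. We put $G=\sum(y_j^2+\eta_j^2)$ and $h(g)=\max h_j$.
Then
\[ g\le h(g)G,\qquad h(g)=\sup\bigl\{|\{l_1,l_2\}|:\
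   l_1,l_2\hbox{ linear},\ l_1^2\le g,\ l_2^2\le g\bigr\}, \tag{2.1} \]
where $\{\cdot,\cdot\}$ is the Poisson bracket. Thus $h(g)$ is increasing in
$g$ and homogeneous of degree one.

Once a frame is fixed we write $h=h(g)$. Lengths $|v|$, the weight
$\jp v=(1+|v|^2)^{1/2}$, the balls $B_r$ centered at $0$, derivatives, norms of
functions and the measure $dv$ all refer to $g$-orthonormal coordinates. We put
$d\sigma=(2\pi)^{-d}dx\,d\xi$ and normalize the trace by
$\tau=(dv/d\sigma)\tr$, so that $\tau(b^w)=\int\tr b\,dv$. The trace norm
$\|\cdot\|_1$ and the Hilbert--Schmidt norm $\|\cdot\|_2$ of operators are taken
with respect to $\tau$.

Let $\varphi_v$ be the normalized Gaussian whose Wigner function is
$\gamma(\cdot-v)$, where $\gamma=\pi^{-d}e^{-G}dx\,d\xi$. The map
$\cB u(v)=(u,\varphi_v)$ is an isometry into $L^2(d\sigma;\C^n)$, and the
projector $\Pi=\cB\cB^*$ has a scalar kernel with
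\[ |\Pi(v,w)|=e^{-G(v-w)/4}. \tag{2.2} \]
The anti-Wick quantization \cite{Be} is
\[ T(b)=T_g(b)=\cB^*b\,\cB=(b*\gamma)^w. \]
It preserves positivity, $T(b)^*T(b)\le T(b^*b)$, and
$\tau(T(b))=\int\tr b\,dv$. Moreover $\|T(b)\|\le\|b\|_\infty$ and
$\|T(b)\|_p\le C\|b\|_{L^p}$ for $p=1,2$. The setting of Section 1 corresponds,
after a dilation, to $g=h(|x|^2+|\xi|^2)$ and $\tau=(2\pi h)^d\tr$.

We always assume $h\le M$, where $M$ is a given constant. A {\it cut-off} is a
real scalar function in a fixed bounded subset of $C_0^\infty$. Constants may
depend on $d,n,r_0,M$ and on this subset, but never on the frame or on the
energy.

\bigskip
\noindent{\bf 2.2 Calculus}

\smallskip
We write $Z\in\cK(\e)$ if $Z=\cB^*L\cB$, where the kernel of $L$ satisfies
\[ |L(v,w)|\le C_N\,\e\,\jp v^{-N}(1+G(v-w))^{-N}\quad\hbox{for all }N.
   \tag{2.3} \]

\begin{lem}
{\rm(a)} If $Z\in\cK(\e)$, then $\|Z\|+\|Z\|_2+\|Z\|_1\le C\e$.

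{\rm(b)} If $\chi$ is a cut-off, then $\chi^w-T(\chi)\in\cK(h)$.

{\rm(c)} Let $Z=T(b_1b_2)-T(b_1)T(b_2)$, where one of $b_1,b_2$ is supported in
$B_M$. If $|\nabla b_1|+|\nabla b_2|\le M\jp v$, then $Z\in\cK(h)$. For
arbitrary Lipschitz $b_1,b_2$ with this support property,
\[ \begin{gathered}
 \|Z\|_2\le Ch\|\nabla b_1\|_\infty\|\nabla b_2\|_{L^2},\qquad
 \|Z\|_1\le Ch\|\nabla b_1\|_{L^2}\|\nabla b_2\|_{L^2},\\
 |\tau(Z)|\le Ch\|\nabla b_1\|_{L^1}\|\nabla b_2\|_\infty,
 \end{gathered}\tag{2.4} \]
and $b_1,b_2$ may be interchanged on the right hand sides.

{\rm(d)} Let $|b_j|\le M\jp v^2$ for $j=1,2,3$. If one of these symbols is
supported in $B_2$ and another vanishes on $B_3$, then
$T(b_1)T(b_2)T(b_3)\in\cK(h^2)$.
\end{lem}
\proof (a) The Schur test bounds $\|Z\|$. The representation
\[ Z=\iint L(v,w)\otimes(\cdot,\varphi_w)\varphi_v\,d\sigma(v)\,d\sigma(w)
   \tag{2.5} \]
gives $\|Z\|_1\le C\iint|L|\,dv\,d\sigma(w)$. Finally
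$\|Z\|_2^2\le\|Z\|\,\|Z\|_1$.

(b) Put $r=\chi-\chi*\gamma$. Since $\gamma$ is even, Taylor's formula and
(2.1) give $|\p^\alpha r|\le C_{\alpha,N}h\jp v^{-N}$. The modulus of
$L(v,w)=(r^w\varphi_w,\varphi_v)$ is that of the symplectic Fourier transform of
$r\,\gamma(\cdot-\frac{v+w}2)$ at $\pm(v-w)$. Integration by parts in
$G$-orthonormal coordinates gives (2.3), because $g\le MG$.

(c) We have $Z=\cB^*[\Pi,b_1][b_2,\Pi]\cB$. The kernel of the product of the
commutators is bounded by
\[ \int|b_1(v)-b_1(u)|\,|b_2(u)-b_2(w)|\,
   e^{-G(v-u)/4-G(u-w)/4}\,d\sigma(u). \]
By (2.1), each difference yields a factor $h^{1/2}$. The integrand vanishes
unless one of $v,u,w$ lies in $B_M$, and the Gaussians absorb all polynomial
factors. Hence $Z\in\cK(h)$. Similarly, the Schur test and integration of the
squared kernel give
\[ \|[b,\Pi]\|\le Ch^{1/2}\|\nabla b\|_\infty,\qquad
   \|[b,\Pi]\|_2\le Ch^{1/2}\|\nabla b\|_{L^2}. \tag{2.6} \]
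These imply the first two bounds in (2.4). The third follows from
\[ \tau(Z)=\tfrac12\iint\tr\bigl[(b_1(v)-b_1(w))(b_2(v)-b_2(w))\bigr]
   e^{-G(v-w)/2}\,dv\,d\sigma(w). \]

(d) The kernel of $b_1\Pi b_2\Pi b_3$ is an integral over chains of three
points. One point lies in $B_2$, and one of the two links has $G\ge1/(4h)$. So
(2.2) gives (2.3) with $\e=e^{-c/h}$. \qed

\begin{lem} Let $g\le\rho g'$ be two frames, where $\rho>0$. If $a$ is bounded
and its second derivatives in the frame $g$ are bounded by $M$, then
$\|T_g(a)-T_{g'}(a)\|\le C\rho\,h(g')$.
\end{lem}
\proof Let $\gamma,\gamma'$ be the two Gaussians. Since
$T_g(a*\gamma')=T_{g'}(a*\gamma)$, the norm is at most
\[ \|a-a*\gamma'\|_\infty+\|a-a*\gamma\|_\infty
   \le C\int g\,d\gamma'+C\int g\,d\gamma\le C\rho h(g')+Ch(g), \]
and $h(g)\le\rho h(g')$. \qed

\bigskip
\noindent{\bf 2.3 The microlocal estimate}

\smallskip
For a self-adjoint operator $A$, a Hermitian symbol $a$ and a cut-off $\chi$, let
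\[ \cR_\chi(A,a,E)=\tau\bigl(\chi^w1_{]-\infty;E[}(A)\bigr)
   -\int\chi(v)\cN(a(v),E)\,dv. \]
By Lemma 2.1, replacing $\chi^w$ by $T(\chi)$ changes this by $O(h)$, uniformly
in $E$.

For non-negative functions $e(v,E)$ and $\delta(v)$, with $v$ in some set and
$E\in\R$, we write $e\prec\delta$ if
\[ e(v,E)\le\frac{C\delta(v)}{\delta(v)+\Delta_a(v,E)},\qquad
   \int_\R e(v,E)\,dE\le C\delta(v). \tag{2.7} \]
Such functions are extended by zero to other $v$. If $e_k\prec\delta_k$ on
sets of bounded overlap, then $\sum e_k\prec\sum\delta_k$. Put
$\Theta_h(s)=h^2/(h^2+s^2)$. On a set where $|a|\le C$,
\[ h\jp E^{-2}\prec h,\qquad \tr\Theta_h(a-E)\prec h,\qquad
   e\prec\delta\ \Rightarrow\ h^{-1}\Theta_h*e\prec\delta+h, \tag{2.8} \]
where the convolution is in $E$. For the last assertion, split the convolution
integral at $|s|=\Delta_a/2$. The inner part is at most
$C\delta/(\delta+\Delta_a)$ and the outer part is at most
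$C\min(1,h/\Delta_a)$.

\begin{prop} Let $g$ be a frame with $h=h(g)\le M$. Let $a$ be a Hermitian
$n\times n$ symbol with $\|a\|_{C_b^{2+r_0}}\le M$, and let $A$ be self-adjoint
with $\|A-T(a)\|\le Mh$. Let $\chi$ be a cut-off supported in $B_r$,
$1\le r\le M$. Then there are $e\prec\delta$ on $B_{2r}$ such that, for all
$E\in\R$ and $1\le p<2$,
\[ |\cR_\chi(A,a,E)|\le\int e(v,E)\,dv,\qquad
   \int\delta^p\,dv\le\frac{Ch^p}{(2-p)^{3(n-1)}}. \tag{2.9} \]
\end{prop}

\section{Comparison of spectral projectors}

In this section $\chi$ is a cut-off supported in $B_1$, $A$ is self-adjoint,
$P=1_{]-\infty;E[}(A)$, and $a$ is a bounded Hermitian symbol. The constants
depend on $a$ and $A$ only through the assumptions
\[ |a(0)|\le M,\qquad |\nabla a(v)|\le M\jp v,\qquad \|A-T(a)\|\le Mh.
   \tag{3.1} \]

\begin{lem} There is $C_0$ such that $|\cR_\chi(A,a,E)|\le ChE^{-2}$ for
$|E|\ge C_0$.
\end{lem}
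\proof Choose $C_0\ge1$ with $|a|\le C_0/2$ on $B_1$, and let $E\le-C_0$. Then
$\cR_\chi=\tau(\chi^wP)$. Let $f$ be a unit eigenvector of $a(v)$ with
eigenvalue $\lambda$. By (2.1), (2.2) and (3.1),
\[ \|(A-\lambda)\varphi_vf\|\le Mh+\|(a-a(v))\cB\varphi_vf\|
   \le Ch^{1/2}\jp v. \]
The spectral theorem gives $\|P\varphi_vf\|\le Ch^{1/2}/|E|$ for $v\in B_1$.
Hence $|\tau(T(\chi)P)|\le ChE^{-2}$.

For all $v$ we have $\|A\varphi_vf\|\le C\jp v^2$, and so
$\|P\varphi_vf\|\le C\jp v^2/|E|$. Applying (2.5) to
$Z=\chi^w-T(\chi)\in\cK(h)$, we get $|\tau(ZP)|=|\tau(PZP)|\le ChE^{-2}$.

For $E\ge C_0$ we have $\cR_\chi=-\tau(\chi^w(1-P))$, and the same argument
applies to $1-P$. \qed

Fix a cut-off $0\le\phi\le1$, supported in $B_4$ and equal to $1$ on $B_3$. The
next lemma rests on a Hilbert--Schmidt estimate of Davis--Kahan type \cite{DK}.

\begin{lem} Let the Hermitian symbol $a'$ be the sum of a bounded function and a
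scalar linear function, with $|a'(0)|+\|\nabla a'\|_\infty\le M$, and let
$A'=T(a')$. Assume that $a'=u^*au$ on $B_4$, where $u(v)$ is unitary and
$|\nabla u|\le M$. Then
\[ \begin{aligned}
 |\cR_\chi(A,a,E)-\cR_\chi(A',a',E)|\le{}&Ch
 +C\int_{B_4}\tr\Theta_h(a(v)-E)\,dv\\
 &+C\bigl(h^{-1}\Theta_h*|\cR_\phi(A',a',\cdot)|\bigr)(E).
 \end{aligned}\tag{3.2} \]
\end{lem}
\proof The classical terms of the two remainders on the left coincide. Let
$P'=1_{]-\infty;E[}(A')$. Take a cut-off $\psi$ supported in $B_2$ and equal to
$1$ on $B_1$, and put $W_1=T(\chi u)$, $W_2=T(\psi u)$. By Lemma 2.1, both
$W_1W_2^*$ and $W_2^*W_1$ differ from $\chi^w$ by $O(h)$ in trace norm. Up to
$O(h)$, the difference to be estimated is therefore
\[ \tau\bigl(W_2^*(PW_1-W_1P')\bigr)
 =\tau\bigl(W_2^*PW_1(1-P')\bigr)-\tau\bigl(W_2^*(1-P)W_1P'\bigr). \]
By cyclicity and the Cauchy--Schwarz inequality it suffices to bound
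\[ I=\|PW(1-P')\|_2^2+\|(1-P)WP'\|_2^2 \]
for $W=T(b)$, where $b=\chi u$ or $b=\psi u$.

Left multiplication by $A$ and right multiplication by $A'$ are commuting
self-adjoint operators on the Hilbert--Schmidt class. Let
$\omega(d\lambda,d\mu)$ be their joint spectral measure at the vector $W$. Then
$I$ is the $\omega$-measure of the set where exactly one of $\lambda,\mu$ is
less than $E$. On this set $|\mu-E|\le|\lambda-\mu|$, that is,
\[ 1\le\bigl(1+h^{-2}(\lambda-\mu)^2\bigr)\Theta_h(\mu-E). \]
Writing $X=\Theta_h(A'-E)^{1/2}$ we obtain
\[ I\le\|WX\|_2^2+h^{-2}\|(AW-WA')X\|_2^2. \tag{3.3} \]

We have $W^*W\le CT(\phi)$ and $AW-WA'=(A-T(a))W+Z$, where
$Z=T(a)T(b)-T(b)T(a')$. Since $ab=ba'$, Lemma 2.1(c) gives $\|Z\|\le Ch$, while
Lemma 2.1(d) gives $\|ZT(1-\phi)\|_2\le Ch^2$. As $T(\phi)^2\le T(\phi)$ and
$\|X\|\le1$, it follows from (3.3) that
\[ I\le C\tau\bigl(T(\phi)\Theta_h(A'-E)\bigr)+Ch^2. \]
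Integration by parts in the spectral variable shows that the last trace equals
\[ \int\phi\,\tr\Theta_h(a'-E)\,dv
   -\int\Theta_h'(E'-E)\cR_\phi(A',a',E')\,dE'+O(h). \]
Since $|\Theta_h'|\le h^{-1}\Theta_h$, this proves (3.2). \qed

\section{The microhyperbolic model}

We need Ivrii's estimate with a constant independent of the frame, so we give a
proof. It combines complex translations, as in \cite{DS}, with a differential
inequality of Mourre's type \cite{Mo}. Here $v_1$ is the first of the
$g$-orthonormal coordinates.

\begin{prop} Let $a$ be Hermitian, $\|a-v_1\|_{C_b^{2+r_0}}\le M$ and
$\p_1a\ge1/M$. Then $|\cR_\chi(T(a),a,E)|\le Ch$ for every cut-off $\chi$ and
all $E\in\R$.
\end{prop}
\proof {\it Step 1: complex translation.} Choose a complex function
$\vartheta\in C_0^\infty(]-1;1[)$ with $\int s^l\vartheta(s)\,ds=(-i)^l$ for
$0\le l\le3$. For a symbol $f$ and $0\le\theta\le1$ put
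\[ f_\theta(v)=\int f(v_1+\theta s,v_2,\dots,v_{2d})\vartheta(s)\,ds,\qquad
   \dot f_\theta=(\p_\theta+i\p_1)f_\theta. \]
The moments of $(s+i)\vartheta(s)$ of order at most $2$ vanish. So Taylor's
formula gives, for every cut-off $f$,
\[ \|\dot f_\theta\|_{C^1}\le C\theta^3,\qquad
   |\dot a_\theta|\le C\theta^{1+r_0},\qquad
   |\nabla\dot a_\theta|\le C\theta^{r_0}. \tag{4.1} \]
Also $a_\theta=a-i\theta\p_1a+O(\theta^2)$. Fix $\theta_0\in]0;1]$ so small that
${\rm Im}\,a_\theta\le-\theta/(2M)$ for $0\le\theta\le\theta_0$. For such
$\theta$ and $z=E+it$, $t>0$, put
\[ \eta=\theta+t,\qquad q=(a_\theta-z)^{-1},\qquad Y=(T(a_\theta)-z)^{-1}. \]
The operator $T(a_\theta)-z$ is a bounded perturbation of the self-adjoint
operator $v_1^w$, and its imaginary part is at most $-c\eta$. Hence
\[ \|Y\|\le C\eta^{-1},\qquad Y^*Y+YY^*\le C\eta^{-1}{\rm Im}\,Y. \tag{4.2} \]
Likewise $|q|\le C\eta^{-1}$. Since $a_\theta-a=O(\theta)$, we even have
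$|q|\le C(\eta+\Delta_a(v,E))^{-1}$. Each $\lambda_j$ increases in $v_1$ at a
rate at least $1/M$. Therefore, on any fixed ball,
\[ |\nabla q|\le C|q|^2,\qquad \int|q|^l\,dv\le C\eta^{1-l}\quad(l=2,3,4).
   \tag{4.3} \]

Translations of symbols are implemented by unitary conjugations. So
$\tau(T(f_\theta)Y)$ does not change when $f$ and $a$ are both translated in
$v_1$. Adding $i$ times the derivative of this identity to the derivative in
$\theta$, we find
\[ \p_\theta\,\tau(T(f_\theta)Y)=\tau(T(\dot f_\theta)Y)
   -\tau\bigl(T(f_\theta)YT(\dot a_\theta)Y\bigr). \tag{4.4} \]
In the same way
$\p_\theta\int f_\theta\tr q=\int\dot f_\theta\tr q
-\int f_\theta\tr(q\dot a_\theta q)$.

\smallskip
{\it Step 2: a bound on the density of states.} By (4.1) and (4.2), the right
hand side of (4.4) is $O(\theta^{r_0-1})$. Integrating from $\theta_0$, we see
that $\tau(T(f_\theta)Y)$ is bounded. So is $\tau(T(f)Y)$, because
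$\|T(f_\theta-f)\|_1\le C\theta$. Take a cut-off $f$ with $f\ge|\chi_\theta|$ for
all $\theta$. The Cauchy--Schwarz inequality and (4.2) give
\[ \bigl|\tau\bigl(T(\chi_\theta)YT(\dot a_\theta)Y\bigr)\bigr|
 \le\|\dot a_\theta\|_\infty\,\tau\bigl(T(f)(Y^*Y+YY^*)\bigr)
 \le C\theta^{1+r_0}\eta^{-1}\le C. \]
The corresponding classical integral is bounded by (4.3). Thus
\[ S_\theta(z)=\tau(T(\chi_\theta)Y)-\int\chi_\theta\tr q\,dv
 \quad\hbox{satisfies}\quad|\p_\theta S_\theta(z)|\le C. \tag{4.5} \]

\smallskip
{\it Step 3: comparison with the symbol.} Let $f$ be scalar, $C^1$ and supported
in a fixed ball. Then
\[ YT(f)-T(qf)=Y\bigl[T((a_\theta-z)qf)-T(a_\theta-z)T(qf)\bigr]. \tag{4.6} \]
By Lemma 2.1(a) and (c),
\[ \Bigl|\tau(T(f)Y)-\int f\tr q\,dv\Bigr|
   \le Ch(\eta^{-2}+\eta^{-3})\|f\|_{C^1}. \tag{4.7} \]

Now let $h^{1/2}\le\eta\le2$, and let $\psi$ be a cut-off equal to $1$ on the
supports of all the $\chi_\theta$. By (4.6), its analogue with the factors in
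the opposite order, (2.4) and (4.3),
\[ \|YT(\chi_\theta)-T(q\chi_\theta)\|_2+\|T(\psi)Y-T(\psi q)\|_2
   \le Ch\eta^{-5/2}. \]
Moreover $\|T(q\chi_\theta)\|_2+\|T(\psi q)\|_2\le C\eta^{-1/2}$, and (2.4) gives
\[ \|T(\chi_\theta)-T(\chi_\theta)T(\psi)\|_1\le Ch,\qquad
 \|T(q\chi_\theta)T(\psi q)-T(\chi_\theta q^2)\|_1\le Ch\eta^{-3}. \]
Combining these bounds and using $h\le\eta^2$, we get
\[ \|YT(\chi_\theta)Y-T(\chi_\theta q^2)\|_1\le Ch\eta^{-3}. \]
We multiply by $T(\dot a_\theta)$, take the trace, and apply the third bound in
(2.4) with $\|\nabla(\chi_\theta q^2)\|_{L^1}\le C\eta^{-2}$. This gives
\[ \Bigl|\tau\bigl(T(\chi_\theta)YT(\dot a_\theta)Y\bigr)
 -\int\chi_\theta\tr(q\dot a_\theta q)\,dv\Bigr|
 \le Ch\bigl(\theta^{1+r_0}\eta^{-3}+\theta^{r_0}\eta^{-2}\bigr). \]
Together with (4.7) for $f=\dot\chi_\theta$, this proves
\[ |\p_\theta S_\theta(z)|\le Ch\eta^{r_0-2}\qquad(h^{1/2}\le\eta\le2).
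   \tag{4.8} \]

\smallskip
{\it Step 4: conclusion.} We integrate $|\p_\theta S_\theta|$ over
$0<\theta<\theta_0$, $0<t<1$. Using (4.5) where $\eta<h^{1/2}$ and (4.8)
elsewhere, we obtain $O(h)$, since $r_0>0$. By (4.7),
$|S_{\theta_0}(z)|\le Ch$, and $|S_0(z)|\le Cht^{-2}$ for $t\ge1$. Hence
\[ \int_0^\infty|S_0(E+it)|\,dt\le Ch. \]
Now $S_0(z)=\int(\lambda-z)^{-1}\omega(d\lambda)$, where $\omega$ is a finite
real measure of total mass zero with
$\omega(]-\infty;E[)=\cR_\chi(T(a),a,E)+O(h)$. If $E$ is not an atom of $\omega$,
\[ \int_0^\infty{\rm Re}\,S_0(E+it)\,dt
 =\frac\pi2\int{\rm sgn}(\lambda-E)\,\omega(d\lambda)
 =-\pi\,\omega(]-\infty;E[). \]
This proves the estimate for such $E$. Left continuity extends it to all $E$.
\qed

\section{Partition of the phase space}

{\bf 5.1 A slowly varying metric}

\smallskip
Let $g$ and $a$ be as in Proposition 2.3, and assume in addition
$|d^2a(w,w')|\le|w||w'|$. Write $a=cI+b$ with $c$ scalar and $\tr b=0$. The
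second differentials of $c$ and $b$ satisfy the same bound. For $\rho>0$
consider the frame
\[ g_{v,\rho}(w)=\rho^{-2}|db_v(w)|^2+\rho^{-1}|w|^2. \tag{5.1} \]
We have
\[ g_{v,t\rho}\le t^{-1}g_{v,\rho}\quad(t\ge1),\qquad
   h\rho^{-1}\le h(g_{v,\rho})\le Ch(\rho^{-2}+\rho^{-1}). \tag{5.2} \]
So there is a unique $\rho_1(v)>0$ with $h(g_{v,\rho_1(v)})=1$. We also put
\[ \rho_2(v)^{1/2}=\max_{|w|=1}\bigl(\tfrac12dc_v(w)-|db_v(w)|\bigr)_+,
   \qquad\rho_3(v)=|b(v)|, \]
\[ \rho(v)=\max\{\rho_1(v),\rho_2(v),\rho_3(v)\},\qquad g_v=g_{v,\rho(v)}. \]
Then $h\le\rho(v)\le C$ and $h(g_v)\le1$. The definition of $\rho_2$ gives
$|dc_v(w)|\le2|db_v(w)|+2\rho(v)^{1/2}|w|$, hence
\[ |da_v(w)|\le C_n\,\rho(v)\,g_v(w)^{1/2}. \tag{5.3} \]
Let $b_l$ be the coordinates of $b$ in an orthonormal basis of the real space of
Hermitian matrices. With the convention $0/0=0$, put
\[ J^2=\sum_{l<l'}|db_l\wedge db_{l'}|^2,\qquad
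   m=1+\frac{|db|}{|b|^{1/2}}+\frac J{|b|}. \tag{5.4} \]

\begin{lem} {\rm(a)} If $g_v(v'-v)\le20^{-2}$, then
$\rho(v)/2\le\rho(v')\le2\rho(v)$ and $g_v/5\le g_{v'}\le5g_v$.

{\rm(b)} $\rho(v)h(g_v)\le2h\,m(v)$.
\end{lem}
\proof (a) Write $\rho=\rho(v)$. We have $|v'-v|\le\rho^{1/2}/20$ and
$|db_v(v'-v)|\le\rho/20$. Between $v$ and $v'$, the differentials $db$ and $dc$
therefore change by at most $\rho^{1/2}/20$ on unit vectors. Consequently
$\rho_3$ changes by at most $\rho/10$ and $\rho_2^{1/2}$ by at most
$\rho^{1/2}/10$. Moreover
\[ 0.81\,g_{v,\rho'}\le g_{v',\rho'}\le1.21\,g_{v,\rho'}
   \quad\hbox{for }\rho'\ge\rho/2. \]
By (5.2) this implies $\rho_1(v')\le2\rho$, and also $\rho_1(v')\ge\rho/2$ if
$\rho=\rho_1(v)$. Both assertions follow.

(b) A linear form $l$ with $l^2\le g_v$ can be written as
$\rho^{-1}\sum\alpha_j\,db_j+\rho^{-1/2}\beta$ with
$|\alpha|^2+|\beta|^2\le1$. For two such forms,
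\[ |l_1\wedge l_2|\le\rho^{-2}J+2\rho^{-3/2}|db|+\rho^{-1}. \]
Applying (2.1) to an orthonormal basis of their span gives
$|\{l_1,l_2\}|\le h|l_1\wedge l_2|$. It remains to use (2.1) for $g_v$, together
with $\rho\ge|b|$. \qed

It is essential that (5.4) contains $J$ and not $|db|^2$, since $|db|^2/|b|$
need not be integrable. This is why we use ellipsoids instead of balls.

\bigskip
\noindent{\bf 5.2 The volume estimate}

\smallskip
For the term $|db|/|b|^{1/2}$, the next lemma is a version of a known estimate
for square roots, cf. \cite{GG}.

\begin{lem} For $t\ge2$ we have $\vol\{v\in B_{2r}:m(v)>t\}\le Ct^{-2}\log^2t$.
Consequently $\int_{B_{2r}}m^p\,dv\le C(2-p)^{-3}$ for $1\le p<2$.
\end{lem}
\proof We may assume that $t$ is large. Where $db=0$ we have $m=1$. Let $c_1>0$
be small, depending on $d$ and $n$. By Vitali's lemma there are disjoint balls
$B(v_k,c_1s_k/5)$, with $v_k\in B_{2r}$ and $s_k=|db_{v_k}|>0$, such that the
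balls $B(v_k,c_1s_k)$ cover $B_{2r}\cap\{db\ne0\}$. The sum of their volumes is
bounded. The substitution $b\mapsto s_k^{-2}b(v_k+s_k\,\cdot)$ preserves both $m$
and the bound on $d^2b$. So it suffices to prove the estimate on $B_{c_1}$ when
$|db_0|=1$.

If $|b(0)|$ is large, then $m$ is bounded on $B_{c_1}$. We may therefore assume
that $b$ is bounded in $C^2(B_3)$. For small $c_1$, some partial derivative of
some $b_l$ is bounded away from zero on $B_{c_1}$. Hence
$\vol\{v\in B_{c_1}:|b|\le s\}\le Cs$ for all $s>0$. Take $s=t^{-2}$. If $m>t$,
then either $|b|\le Cs$ or $J/(|b|+s)>t/6$. By Chebyshev's inequality it
remains to prove
\[ \int_{B_1}\frac{J^2}{|b|^2+s^2}\,dv\le C\log^2(1/s). \tag{5.5} \]

For a component $f=b_l$ we have
\[ \frac{|\nabla f|^2}{|f|+s}
   =\nabla f\cdot\nabla\bigl({\rm sgn}f\,\log(1+|f|/s)\bigr). \]
Multiplying by a cut-off and integrating by parts, we get
\[ \int_{B_2}\frac{|\nabla f|^2}{|f|+s}\,dv\le C\log(1/s). \tag{5.6} \]
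Next let $F=(b_l,b_{l'})$, and let $j_F$ be its Jacobian determinant with respect
to two of the coordinates, say $v_1,v_2$. The function $J^2$ is the sum of the
squares of all such determinants. The smooth form
\[ \alpha=\frac{\log(1+|y|^2/s^2)}{2|y|^2}\,(y_1dy_2-y_2dy_1)
 \quad\hbox{satisfies}\quad d\alpha=\frac{dy_1\wedge dy_2}{|y|^2+s^2}. \]
So $\beta=F^*\alpha$ satisfies
\[ \p_1\beta_2-\p_2\beta_1=\frac{j_F}{|F|^2+s^2},\qquad
   |\beta|\le C\log(1/s)\frac{|dF|}{|F|+s}. \]
Let $\psi\ge0$ be a cut-off supported in $B_2$ and equal to $1$ on $B_1$. Then
$|\nabla(\psi j_F)|\le C|dF|$. Integration by parts and (5.6) give
\[ \int\frac{\psi j_F^2}{|F|^2+s^2}\,dv
 \le C\log(1/s)\int_{B_2}\frac{|dF|^2}{|F|+s}\,dv\le C\log^2(1/s). \]
Since $|F|\le|b|$, this proves (5.5). \qed

\section{End of the proof of Theorems 1.1 and 1.2}

{\bf 6.1 Proof of Proposition 2.3}

\smallskip
Assume that the proposition holds, for all values of $M$, for matrices of size
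less than $n$. For $n=1$ nothing is assumed. After dividing $a$ and $A$ by a
constant, we are in the situation of Section 5.

Let $\e>0$ be small, depending only on $d,n,M$. By Lemma 5.1(a) the metric $g_v$
is slowly varying. Hence \cite[Lemma 18.4.4]{Ho2} provides points $v_k$ and a
partition of unity $\sum\psi_k=1$ with the following properties. In the frame
$g_k=\e^{-2}g_{v_k}$ with origin $v_k$, the functions $\psi_k$ form a bounded
family in $C_0^\infty(B_1)$, and the balls $B_8$ of these frames have bounded
overlap. We keep the finitely many $k$ for which $\chi_k=\chi\psi_k\ne0$, and put
\[ \varrho_k=\rho(v_k),\quad h_k=h(g_k)\le\e^{-2},\quad
 a_k=\frac{a-c(v_k)}{\varrho_k},\quad A_k=\frac{A-c(v_k)}{\varrho_k}. \]

We have $g\le\e^2\varrho_kg_k$ and $\varrho_k\le C$. So for small $\e$ the
$\chi_k$ are cut-offs in the frames $g_k$, and the balls $B_8$ of these frames
lie in the original ball $B_{2r}$. In the frame $g_k$, by (5.3),
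\[ |a_k(0)|\le1,\qquad|\nabla a_k(0)|\le C_{d,n}\e,\qquad
   |d^2a_k(w,w')|\le\e^2|w||w'|, \tag{6.1} \]
and the H\"older seminorm of $d^2a_k$ is bounded. Lemma 2.2 and
$h\le\e^2\varrho_kh_k$ give $\|A_k-T_{g_k}(a_k)\|\le Ch_k$. Thus (3.1) holds
with a new constant $M$ independent of $k$.

We claim that, in the frame $g_k$ and relative to the symbol $a_k$, there are
$e_k\prec\delta_k$ on $B_8$ such that
\[ |\cR_{\chi_k}(A_k,a_k,E)|\le\int e_k(v,E)\,dv,\qquad
   \int\delta_k^p\,dv\le\frac{Ch_k^p}{(2-p)^{3(n-2)_+}}. \tag{6.2} \]
The function $e_k$ will always contain the term $Ch_k\jp E^{-2}$. By Lemma 3.1
we then only have to consider $|E|\le C_0$, and there this term absorbs errors
$O(h_k)$.

Let $Q=[-9;9]^{2d}$ and $\Phi(v)=(\Phi_0(v_1),\dots,\Phi_0(v_{2d}))$. Here
$\Phi_0$ is smooth, $|\Phi_0|\le9$, $\Phi_0(s)=s$ for $|s|\le8$, and $\Phi_0'$ is
compactly supported with $0\le\Phi_0'\le1$. At least one of the following three
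cases occurs.

\smallskip
{\it Case 1: $\varrho_k=\rho_1(v_k)$.} Then $h_k\ge1$. Since
$\|\chi_k^w\|_1\le C$, (6.2) holds with $e_k=Ch_k\jp E^{-2}$ and $\delta_k=h_k$.

\smallskip
{\it Case 2: $\varrho_k=\rho_2(v_k)$.} For the vector $w$ realizing the maximum
in the definition of $\rho_2$, we have at $v_k$
\[ da(w)\ge dc(w)-|db(w)|=|db(w)|+2\varrho_k^{1/2}
   \ge\varrho_k\,g_{v_k}(w)^{1/2}. \]
Take the first axis of the $g_k$-orthonormal coordinates along $w$. Then
$\p_1a_k(0)\ge\e$, and (6.1) gives $\p_1a_k\ge\e/2$ on $Q$. The symbol
$a'=a_k\circ\Phi+v_1-\Phi_0(v_1)$ equals $a_k$ on $B_8$ and satisfies
$\p_1a'\ge\e/2$ everywhere. Proposition 4.1 applies to $a'$, with both cut-offs
$\chi_k$ and $\phi$. The monotonicity of the eigenvalues in the first coordinate
also gives $\int_{B_4}\tr\Theta_{h_k}(a_k-E)\,dv\le Ch_k$. Lemma 3.2 with $u=I$
now yields (6.2), with the same $e_k$ and $\delta_k$ as in Case 1.

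\smallskip
{\it Case 3: $\varrho_k=\rho_3(v_k)$.} Then $n\ge2$, and $a_k(0)$ has trace zero
and norm one. Two of its consecutive eigenvalues therefore differ by at least
$n^{-3/2}$. By (6.1), this gap persists on $Q$ if $\e$ is small. The spectral
projector $\pi(v)$ of $a_k(v)$ below the gap then satisfies
$|\pi(v)-\pi_0|\le1/2$, where $\pi_0=\pi(0)$. The usual unitary matrix
\[ u=\bigl(\pi\pi_0+(1-\pi)(1-\pi_0)\bigr)\bigl(1-(\pi-\pi_0)^2\bigr)^{-1/2} \]
satisfies $u\pi_0=\pi u$. It is an analytic function of $a_k(v)$ with uniform
bounds, so it is bounded in $C^{2+r_0}(Q)$. Thus $a'=(u^*a_ku)\circ\Phi$ is
bounded in $C_b^{2+r_0}$ and commutes with $\pi_0$. It is the direct sum of two
symbols of size less than $n$, and $A'=T_{g_k}(a')$ splits accordingly.

We apply the induction hypothesis with $r=4$ to both blocks and to both cut-offs
$\chi_k$ and $\phi$, and add the results. On $B_8$ the eigenvalues of the blocks
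are eigenvalues of $a_k$. We obtain $e'\prec\delta'$ on $B_8$, relative to $a_k$,
such that $\delta'$ satisfies the second bound in (6.2) and
\[ |\cR_{\chi_k}(A',a',E)|+|\cR_\phi(A',a',E)|\le\int e'(v,E)\,dv. \]
By Lemma 3.2 and (2.8), (6.2) holds with $\delta_k=\delta'+h_k$ and
\[ e_k=C\bigl(h_k\jp E^{-2}+\tr\Theta_{h_k}(a_k-E)+e'
   +h_k^{-1}\Theta_{h_k}*e'\bigr). \]

This proves the claim, and we return to the frame $g$. Its trace and its
measure are obtained from those of $g_k$ by multiplication by the same factor
$\omega_k$, which is a constant times the $g$-volume of the unit ball of $g_k$.
Since $\chi^w=\sum\chi_k^w$, the first bound in (2.9) holds with
\[ e(v,E)=\sum_ke_k\Bigl(v,\frac{E-c(v_k)}{\varrho_k}\Bigr),\qquad
   \delta=\sum_k\varrho_k\delta_k. \]
Bounded overlap gives $e\prec\delta$ and
\[ \int\delta^p\,dv\le\frac C{(2-p)^{3(n-2)_+}}\sum_k\omega_k(\varrho_kh_k)^p. \]
By Lemma 5.1, the last sum is at most
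\[ C\int_{B_{2r}}\bigl(\rho(v)h(g_v)\bigr)^p\,dv\le Ch^p\int_{B_{2r}}m^p\,dv. \]
For $n=1$ we have $m=1$, and for $n\ge2$ we apply Lemma 5.2. This gives the
second bound in (2.9). \qed

\bigskip
\noindent{\bf 6.2 Proof of Theorems 1.1 and 1.2}

\smallskip
We return to the notation of Section 1, with $\tau=(2\pi h)^d\tr$. Increasing
$K$, we may assume $a+K\ge1$ and $E_0+K\ge1$. The following lemma is proved in
Section 8.

\begin{lem} The symbol $\tilde a=-(a+K)^{-1}$ belongs to $C_b^{2+r_0}$. For small
$h$ we have $A_h+K\ge1/2$, and $\tilde A=-(A_h+K)^{-1}$ satisfies
$\|\tilde A-T_h(\tilde a)\|\le Ch$.
\end{lem}

In particular $R_h(E)=0$ for $E\le-K+1/2$. On $[-K+1/2;E_0]$ the map
$E\mapsto\tilde E=-(E+K)^{-1}$ is increasing and bi-Lipschitz, and it identifies
the counting functions of $(A_h,a)$ and $(\tilde A,\tilde a)$. For $v$ in a
compact set, $\Delta_{\tilde a}(v,\tilde E)$ is comparable to $\Delta_a(v,E)$.

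Take $E_0<E_1<E_2<\liminf\lambda_1$ and a cut-off $0\le\chi\le1$ equal to $1$ on
$\{\lambda_1\le E_2\}$. Then $\tilde a+C\chi\ge\tilde E_2$, so
$\tilde A+CT_h(\chi)\ge\tilde E_2-Ch$. For small $h$, the projector
$P_1=1_{]-\infty;\tilde E_1[}(\tilde A)$ therefore satisfies
$P_1\le CP_1T_h(\chi)P_1$. Hence $\tau(P_1)\le C$, which proves the discreteness
of the spectrum.

Let $\tilde Au=\mu u$ with $\mu<\tilde E_1$ and $\|u\|=1$. By (2.6),
\[ (\tilde a-\mu)\cB u=\cB(T_h(\tilde a)-\mu)u+[\tilde a,\Pi]\cB u
   =O(h^{1/2}). \]
Since $\tilde a-\mu\ge\tilde E_2-\tilde E_1$ where $\chi\ne1$, we get
$(T_h(1-\chi)u,u)\le Ch$. Summing over the eigenvectors and using Lemma 2.1(b),
we find
\[ R_h(E)=\cR_\chi(\tilde A,\tilde a,\tilde E)+O(h)\qquad
   (-K+1/2\le E\le E_0). \]
We apply Proposition 2.3. The second inequality in (2.7), together with (2.9)
for $p=1$, gives Theorem 1.1. The first inequality in (2.7) gives Theorem 1.2 a),
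with $\Gamma=B_{2r}$ and $\delta_h=\delta+h$.

For part b), write $\Delta=\Delta_a(\cdot,E)$ and $p'=p/(p-1)>2$. If $\kappa>2$,
choose $p$ with $p'<\kappa$. Then $\Delta^{-1}\in L^{p'}(\Gamma)$, and H\"older's
inequality in (1.10) gives $R_h(E)=O(h)$.

Let $\kappa\le2$ and $p=2-1/|\log h|$, and put $s=h^{2/(2+\kappa)}$. Then
$\|\delta_h\|_{L^p}\le Ch|\log h|^{3(n-1)/2}$. A dyadic decomposition in $\Delta$
gives
\[ \|\Delta^{-1}1_{\Delta>s}\|_{L^{p'}(\Gamma)}
   \le Cs^{\kappa/2-1}|\log h|^{1/2}. \]
Splitting the integral in (1.10) at $\Delta=s$, we obtain
\[ |R_h(E)|\le Cs^\kappa+Chs^{\kappa/2-1}|\log h|^{3n/2}, \]
which is (1.11). \qed

\section{Proof of Theorem 1.3}

The example has a nearly flat eigenvalue which passes between two others. The
mechanism is the first order correction to the effective Hamiltonian of a simple
eigenvalue, which is inversely proportional to the gap (cf. \cite{LF}). Here it
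can be computed exactly.

Write $v=(x_1,\xi_1,v')$ with $v'\in\R^{2d-2}$. For a large integer $k$ put
\[ z=x_1+i\xi_1,\qquad \mu=|v'|^{2k},\qquad \varrho=(|z|^2+\mu^2)^{1/2}, \]
\[ a=\varrho^{2j}I+\begin{pmatrix}\mu&\bar z/\sqrt2&0\\
 z/\sqrt2&0&\bar z/\sqrt2\\0&z/\sqrt2&-\mu\end{pmatrix},\qquad
 \Lambda=1+\varrho^{2j}. \tag{7.1} \]
For $n>3$ we add the block $\Lambda I_{n-3}$, which plays no role. The
eigenvalues of (7.1) are $\varrho^{2j}$ and $\varrho^{2j}\pm\varrho$, and (1.5),
(1.6) hold. Since $\vol\{\varrho<r\}=c\,r^{2+(d-1)/k}$, we have
$\nu_0(s)=O(s^{1/j})$ and $c_0=\vol\{\varrho<1\}$. For $j=1$ the function $c_E$
is Lipschitz near $0$.

Let $f_{l,\beta}$, $(l,\beta)\in\N\times\N^{d-1}$, be the semiclassical Hermite
basis. Then
\[ T_h(z)f_{l,\beta}=\sqrt{2hl}\,f_{l-1,\beta},\qquad
 T_h(|z|^{2m})f_{l,\beta}=(2h)^m(l+1)\cdots(l+m)f_{l,\beta}, \]
and similarly in the other variables. For $l\ge1$ the space
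$\C f_{l+1,\beta}\oplus\C f_{l,\beta}\oplus\C f_{l-1,\beta}$ is thus invariant
under $T_h(a)$, and these spaces are mutually orthogonal. Put
\[ \mu_\beta=(2h|\beta|)^k,\qquad R^2=\mu_\beta^2+h(2l+1),\qquad R>0. \]
Uniformly for $R\le1$, on such a space we have $T_h(\Lambda)=O(1)$ and
$T_h(a)=R^{2j}+H+O(h)$, where
\[ H=\begin{pmatrix}\mu_\beta&\sqrt{h(l+1)}&0\\
 \sqrt{h(l+1)}&0&\sqrt{hl}\\0&\sqrt{hl}&-\mu_\beta\end{pmatrix}. \]
By (1.7) and the min-max principle, there is a constant $K_1$ such that
$\cN(A_h,0)$ is at least the total number of eigenvalues less than $-K_1h$ of
the matrices $R^{2j}+H$ with $R\le1$.

The characteristic equation of $H$ is
\[ t^3-R^2t=h\mu_\beta. \tag{7.2} \]
Its roots satisfy $t_1\le t_2\le0$ and $t_3\ge R$. From $t_1+t_2+t_3=0$ we get
$t_1\le-R/2$. Then $t_1t_2t_3=h\mu_\beta$ gives $|t_2|\le2h/R$, and hence
$t_1\le-R+2h/R$. Finally (7.2) gives $t_2\le-h\mu_\beta/R^2$.

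Consider first the lowest root. If $R\le1/4$, then
$R^{2j}+t_1\le-R/4\le-h^{1/2}/4$. If $1/4\le R\le1$, then
$R^{2j}+t_1\le-R(1-R)+8h$. So $R^{2j}+t_1<-K_1h$ whenever $R\le1-Ch$, with $C$
large and $h$ small. In the action variables $I_m=x_m^2+\xi_m^2$, the pairs
$(l,\beta)$ form a lattice of mesh $2h$, and the Lebesgue measure of the phase
space becomes $\pi^ddI$. The number of pairs with $l\ge1$ and $R\le1-Ch$ is
therefore
\[ (2\pi h)^{-d}c_0+O(h^{1-d}). \tag{7.3} \]

Consider now the middle root. Let $r=c_1h^{1/(2j+1)}$ with $c_1>0$ small, and
take the pairs with $r\le\mu_\beta\le2r$ and $h(2l+1)\le r^2$. For them
$R^2\le5r^2$, so for small $h$
\[ R^{2j}+t_2\le(5r^2)^j-\frac h{5r}\le-\frac h{10r}<-K_1h. \]
The number of these pairs is at least $c\,(r^2/h)(r^{1/k}/h)^{d-1}$. Adding them
to (7.3), we obtain
\[ R_h(0)\ge c\,h^{(2+(d-1)/k)/(2j+1)}-Ch. \]
Since $2/(2j+1)=2\kappa/(2+\kappa)<1$, it remains to take $k$ large. \qed

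\section{Appendix}

\proof[Proof of Lemma 6.1.] Replace $a$ and $A_h$ by $a+K$ and $A_h+K$, and put
$q=a^{-1}$. By (1.5) and (1.6), $q\in C_b^{2+r_0}$ and
$|\nabla q|\le C/\Lambda$. By (1.6) and (1.7),
\[ (1-Ch)T_h(a)\le A_h\le(1+Ch)T_h(a). \]
As $T_h(a)\ge1$, this gives $A_h\ge1/2$ and $\|A_h^{-1}-T_h(a)^{-1}\|\le Ch$.

For $u\in L^2$ and $f$ in the form domain, completing the square gives
\[ 2{\rm Re}\,(u,f)-T_h(a)[f]=(T_h(q)u,u)-\|a^{1/2}(\cB f-q\cB u)\|^2. \]
The supremum over $f$ of the left hand side is $(T_h(a)^{-1}u,u)$. Choosing
$f=T_h(q)u$, we get
\[ 0\le\bigl((T_h(q)-T_h(a)^{-1})u,u\bigr)\le\|a^{1/2}[\Pi,q]\cB u\|^2. \]
The kernel of $a^{1/2}[\Pi,q]$ is bounded by
$C|v-v'|(1+|v-v'|)^C|\Pi(v,v')|$. By the Schur test its norm is $O(h^{1/2})$.
Since $\Lambda^{1/2}q$ is bounded, this also shows that the chosen $f$ belongs to
the form domain. \qed

\proof[Verification of (1.7).] Suppose first that $a$ is smooth with all
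derivatives $O(\Lambda)$. Then $a^w(x,hD)-T_h(a)$ is the Weyl quantization of a
symbol whose derivatives are all $O(h\Lambda)$. As in Lemma 2.1(b), its matrix
elements between coherent states are bounded by
\[ C_Nh\,\Lambda(v)^{1/2}\Lambda(v')^{1/2}(1+h^{-1}|v-v'|^2)^{-N}. \]
The Schur test gives (1.7), also after adding lower order terms of the same
class.

Consider now (1.8). Ellipticity means that the part of $a$ of degree $2m_0$ in
$\xi$ is at least $c|\xi|^{2m_0}$, and it gives (1.6). The Weyl symbol of
$T_h(a)$ is $\sum\hat a_{\alpha\beta}(x)p_{\alpha+\beta}(\xi)$. Here
$p_{\alpha+\beta}(\xi)-\xi^{\alpha+\beta}$ is a polynomial of lower degree with
coefficients $O(h)$, and $\hat a_{\alpha\beta}$ is the Gaussian regularization of
$a_{\alpha\beta}$ at the scale $h^{1/2}$. Hence
\[ \|\hat a_{\alpha\beta}-a_{\alpha\beta}\|_\infty\le Ch,\qquad
 \|(hD)^\zeta\hat a_{\alpha\beta}\|_\infty\le C_\zeta h\quad(\zeta\ne0). \]
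The Weyl quantization of $\hat a_{\alpha\beta}(x)\xi^{\alpha+\beta}$ is a convex
combination of the operators $(hD)^{\beta'}\hat a_{\alpha\beta}(hD)^{\alpha'}$
with $\alpha'+\beta'=\alpha+\beta$. Commuting the derivatives, we can write
$A_h-T_h(a)$ as a sum of terms $(hD)^{\beta'}b(x)(hD)^{\alpha'}$ with
$|\alpha'|,|\beta'|\le m_0$ and $\|b\|_\infty\le Ch$. Since $T_h(\Lambda)$ is
comparable to $(1-h^2\Delta)^{m_0}$, this proves (1.7). \qed

\end{document}
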